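\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\LL{\mathcal{L}}
\def\e{\varepsilon}

\title{Inequalities between skew Schur polynomials are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inequalities between two elementary symmetric means, or two Schur means, are governed by the dominance order. We show that for skew Schur polynomials there is no effective criterion at all. It is undecidable whether $s_A\le s_B$ holds on the nonnegative orthant in every number of variables, even for connected skew shapes $A$ and $B$. The problem is also undecidable when $B$ is a disjoint union of ribbons and $A$ is its transpose, both for the polynomials and for their means. For ordinary Schur polynomials we prove a universality theorem: every homogeneous inequality in symmetric functions is equivalent to a binomial inequality, with a rational constant, between products of Schur polynomials. In contrast, the tropical version of the problem, in which constant factors are ignored, is decided by dominance of column lengths.
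\end{abstract}

\section{Introduction}

The best known inequalities for symmetric polynomials compare just two terms. Write $\tilde f=f/f(1,\dots,1)$ for the \emph{mean} of a symmetric polynomial $f$. The inequalities of Newton and Maclaurin, and the inequality of the arithmetic and geometric means, all have the form $\tilde e_\lambda\le\tilde e_\mu$, where $e_\lambda$ is a product of elementary symmetric polynomials. Cuttler, Greene and Skandera \cite{CGS} showed that such an inequality holds on the nonnegative orthant exactly when $\lambda$ dominates $\mu$. They conjectured, and Sra \cite{Sra} proved, that for Schur polynomials of equal degree
$$\tilde s_\lambda\ge\tilde s_\mu\quad\text{if and only if}\quad\lambda\text{ dominates }\mu.$$
See \cite{MS} for recent extensions. These inequalities hold \emph{in any number of variables}. Products of elementary, complete homogeneous and Schur polynomials are all skew Schur polynomials, so the common generalization of these questions is: \emph{when is one skew Schur polynomial at most another?} A sufficient condition is Schur positivity of the difference, which has been studied extensively \cite{LPP,McN}.

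The systematic study of inequalities in any number of variables began with power means \cite{BR,AB}. Acevedo and Blekherman \cite{AB} described the limit of the image of the power means as a Hankel spectrahedron, so that polynomial inequalities in power means can be decided. They used tropicalization, which records binomial inequalities, to separate nonnegative forms from sums of squares. Without normalization the situation is different. Following the work of Hatami and Norin on graph densities \cite{HN}, Acevedo, Blekherman, Debus and Riener \cite{ABDR1} proved undecidability for symmetric functions in several sets of variables. Debus and Schabert \cite{DS} recently proved it for one set of variables, and they report an independent proof by Jin. These reductions rely on sums of many terms with coefficients of both signs. They say nothing about binomial inequalities, which for power sums have a simple combinatorial description \cite{ABDR2}.

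We show that undecidability is already present in the comparison of two skew Schur polynomials, with no coefficients at all, and that normalization does not remove it. The analogous step for graphs, from linear combinations of densities to a comparison of two densities, was taken very recently by Chen \cite{Chen} by means of information inequalities. That argument needs the freedom to choose an arbitrary host graph. Here the only freedom is a list of nonnegative numbers, and our method is different.

The main new ingredient is an approximation theorem for \emph{logarithms} of ratios of skew Schur polynomials. We show that linear combinations of these logarithms can follow a prescribed polynomial to any order at one limit point, while staying above it everywhere else. This turns a polynomial inequality into a binomial one.

\subsection{Main Results in Detail}
For a skew shape $D$ let $s_D$ be its skew Schur function and $D'$ its transpose. The Schur function of a disjoint union of shapes is the product of their Schur functions. A \emph{ribbon} is a connected skew shape containing no $2\times2$ square. For shapes $A,B$ of the same size we write
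\begin{itemize}
\item $s_A\le s_B$ if this inequality holds on $\R^n_{\ge0}$ for every $n$;
\item $\tilde s_A\le\tilde s_B$ if this inequality holds on $\R^n_{\ge0}$ for every $n$ in which both means are defined, that is, for every $n$ that is at least the length of each column of $A$ and $B$.
\end{itemize}
Throughout, $\N=\{0,1,2,\dots\}$, and $\K\subset\N$ is a fixed recursively enumerable set which is not decidable.

\begin{teo}\label{ThmSkew}
There are disjoint unions of ribbons $D_0,\dots,D_e$ with the following property. For $a\in\N$ let $D$ be the disjoint union of $a^j$ copies of $D_j$ for $j=0,\dots,e$, where $0^0=1$. Then
$$s_{D'}\le s_D\iff \tilde s_{D'}\le\tilde s_D\iff a\notin\K.$$
In particular, neither $s_A\le s_B$ nor $\tilde s_A\le\tilde s_B$ can be decided by an algorithm.
\end{teo}

Disconnected shapes are not the source of the difficulty.

\begin{teo}\label{ThmConn}
No algorithm decides whether $s_A\le s_B$ for two given connected skew shapes $A$ and $B$ of the same size.
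\end{teo}

If a rational constant is allowed, then products of ordinary Schur polynomials express every inequality, one number of variables at a time.

\begin{teo}\label{ThmProd}
Let $d\ge1$ and $m=2d+2$. There is a finite set $\mathcal S$ of partitions with at most $m$ parts such that, from any homogeneous symmetric function $f$ of degree $d$ with rational coefficients, one can compute a rational number $C>0$ and integers $c_\lambda$ with $\sum c_\lambda|\lambda|=0$ satisfying, for every $n\ge1$,
$$f\ge0\text{ on }\R^n_{\ge0}\iff\prod_{\lambda\in\mathcal S}s_\lambda^{c_\lambda}\ge C\text{ on }\R^{n+m}_{>0}.$$
For a suitable fixed finite set $\mathcal S$, no algorithm decides whether a binomial inequality of this form holds in every number of variables.
\end{teo}

Theorem \ref{ThmSkew} has an elementary restatement. Let $X_0,X_1,\dots$ be independent and identically distributed real random variables. A word $w=w_1\cdots w_k$ in the letters $\le$, $>$, $*$ describes the event that $X_{i-1}\,w_i\,X_i$ for all $i$, where $*$ imposes no condition. Let $\bar w$ be obtained from $w$ by interchanging $\le$ and $>$. For a continuous distribution $w$ and $\bar w$ are equally likely.

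\begin{cor}\label{CorWords}
No algorithm decides, given a word $w$, whether $\Pr[w]\ge\Pr[\bar w]$ for every finitely supported distribution.
\end{cor}

\begin{ex}
Let $w$ be the word $(>,\le,>,*,\le,*,\le)$, and let $x_1,\dots,x_n$ be the probabilities of the atoms. Then
$$\Pr[w]-\Pr[\bar w]=(e_2^2-e_4)h_2^2-(h_2^2-h_4)e_2^2=h_4e_2^2-e_4h_2^2.$$
This is nonnegative because $6h_4\ge h_2^2$ and $e_2^2\ge6e_4$.
\end{ex}

By the dual Jacobi--Trudi identity, $s_A$ and $s_B$ are minors of the Toeplitz matrix of coefficients of $\prod(1+x_it)$. So one also cannot decide whether one such minor is at most another for all polynomials with constant term $1$ and only negative real zeros. There are consequences for certificates as well.

\begin{cor}\label{CorCert}
The set of valid inequalities $s_A\le s_B$ is not recursively enumerable, so every checkable notion of certificate, by sums of squares or otherwise, misses one of them. For instance, there is a valid inequality such that $g(s_B-s_A)$ is not Schur positive for any nonzero Schur positive $g$ with integer coefficients. No computable function of $A$ and $B$ bounds the least number of variables in which an invalid inequality fails.
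\end{cor}

All of this is invisible to tropicalization: whether $s_A\le Cs_B$ for \emph{some} constant $C$ is decided by the dominance order (Proposition \ref{PropTrop}).

\section{Symmetric functions in any number of variables}\label{SecPrelim}

We use the standard facts about symmetric functions in \cite[Chapter 7]{EC2}. Here $p_j=\sum x_i^j$ is the unnormalized power sum. The involution $\omega$ sends $p_j$ to $(-1)^{j-1}p_j$, $h_j$ to $e_j$, and $s_D$ to $s_{D'}$. We call $f$ \emph{odd} if $\omega f=-f$ and \emph{even} if $\omega f=f$.

Let $\Delta_n=\{x\in\R^n_{>0}:p_1(x)=1\}$, let $u_n=(\frac1n,\dots,\frac1n)$, and let $\Delta=\bigcup_n\Delta_n$. Coordinates are listed in decreasing order, so $x_1$ is the largest. By continuity, a homogeneous polynomial inequality holds on all nonnegative orthants as soon as it holds on $\Delta_n$ for all large $n$. On $\Delta$ we regard symmetric functions as polynomials in $p_2,p_3,\dots$.

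For $x\in\Delta$, the number $k!\,e_k(x)$ is the probability that $k$ independent samples from $x$ are distinct. Hence
\begin{equation}\label{eqe}
(a+b)!\,e_{a+b}\le a!\,e_a\cdot b!\,e_b .
\end{equation}
We also have $1/k!\le h_k\le1$ on $\Delta$. Convexity of $u\mapsto-\log(1-ut)$ gives $\prod(1-x_it)^{-1}\le(1-x_1t)^{-1/x_1}$ for $0<t<1/x_1$. Therefore
\begin{equation}\label{eqh}
h_k\le t^{-k}(1-x_1t)^{-1/x_1},\qquad\text{and in particular}\qquad h_k\le4k^{1/x_1}x_1^k\quad(k\ge2),
\end{equation}
where the second bound comes from $x_1t=1-1/k$.

\subsection{Comparison up to a constant}
Let $c(D)$ be the partition formed by the column lengths of $D$, and let $R(D)$ be the product of the factorials of its row lengths. The following lemma rests on the classical fact that sorting the rows of an array keeps its columns sorted.

\begin{lemma}\label{LemCol}
On every nonnegative orthant, $e_{c(D)}/R(D)\le s_D\le e_{c(D)}$.
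\end{lemma}
\begin{proof}
The function $e_{c(D)}$ enumerates fillings of $D$ with strictly increasing columns, which gives the upper bound. Sorting each row of such a filling produces a semistandard tableau. To see this for two overlapping adjacent rows, pad the upper one with $-\infty$ on the left and the lower one with $+\infty$ on the right until they occupy the same columns. Sorting preserves termwise strict inequality between two lists, and leaves the padding in place. The sorting map preserves weights, and its fibers have at most $R(D)$ elements.
\end{proof}

\begin{prop}\label{PropTrop}
Let $|A|=|B|$. There is a constant $C$ with $s_A\le Cs_B$ in every number of variables if and only if $c(A)$ dominates $c(B)$. In that case $e_{c(A)}\le e_{c(B)}$.
\end{prop}
\begin{proof}
Let $\lambda=c(A)$ and $\mu=c(B)$. By Lemma \ref{LemCol} we may compare $e_\lambda$ and $e_\mu$. If $\lambda$ dominates $\mu$, then $e_\lambda\le e_\mu$, because $e_ae_b-e_{a+1}e_{b-1}$ is a Schur function for $a\ge b$. Conversely, set $j$ variables equal to $1$ and $|A|$ variables equal to $t$, and let $t\to0$. Then $e_i$ has order $t^{(i-j)_+}$. So $e_\lambda\le Ce_\mu$ implies $\sum_i(\lambda_i-j)_+\ge\sum_i(\mu_i-j)_+$ for all $j\ge0$, which is dominance.
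\end{proof}

For Schur positivity, the corresponding necessary condition is in \cite{McN}.

\subsection{Encoding Diophantine equations}
The next lemma is a variant of the construction of Debus and Schabert \cite{DS}, from which we take the labels, the interpolation polynomials and the penalty term. We need additional properties of the resulting polynomial, so we include the proof.

\begin{lemma}\label{LemDio}
There are an integer $L$ and odd polynomials $G_0,\dots,G_e\in\Q[p_2,p_3,\dots]$ such that, for $a\in\N$, the polynomial $G^a=\sum_ja^jG_j$ has the following properties.
\begin{enumerate}
\item[(i)] $G^a(u_n)=0$ for all $n$.
\item[(ii)] If $a\notin\K$, then $G^a\ge0$ on $\Delta$.
\item[(iii)] If $a\in\K$, then $G^a\le-\frac12p_2^{L+3}$ along a sequence of points of $\Delta$ on which $p_2\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, there is $P\in\Z[a,Y_1,\dots,Y_l]$ such that $a\in\K$ if and only if $P(a,Y)=0$ for some $Y\in\N^l$. Replacing each unknown by a sum of four squares, we may assume $P(a,-Y)=P(a,Y)$. Adding an unknown that does not occur in $P$, we may assume that for $a\in\K$ there is a nonzero solution. Let $d=\deg P$.

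Let $Q(t)$ be the monic polynomial whose roots are the \emph{labels} $\frac12,1,2,\dots,l+1$. For $1\le j\le l$ let $\ell_j$ be the polynomial of degree at most $l+2$ that equals $1$ at $j+1$ and vanishes at $0$ and at the other labels. Let $\chi_j$ be the indicator function of $|t-j-1|<\frac14$. There is a constant $C$ with
$$|\ell_j(t)-\chi_j(t)|\le C\,t\,|Q(t)|\qquad(t\ge0),$$
since the quotient is bounded near each root of $tQ(t)$ and at infinity.

For $x\in\Delta$ put $T=1/p_2(x)\ge1$ and $z=Tx$, so that $p_1(z)=p_2(z)=T$. Define
$$S_j=\sum_i\ell_j(z_i),\qquad N_j=\sum_i\chi_j(z_i)\in\N,\qquad E=\sum_iz_iQ(z_i)^2 .$$
Then $N_j\le T$, and $|S_j-N_j|\le C\sqrt{TE}$ by Cauchy--Schwarz. If $TE\le1$, then $|S_j|\le(1+C)T$, and the mean value theorem gives
$$|P(a,S)-P(a,N)|^2\le K(1+a)^{2d}T^{2d+1}E$$
for an integer $K\ge1$ independent of $a$ and $x$. Set
$$F^a=P(a,S)^2+K(1+a)^{2d}T^{2d+1}E-\tfrac14 .$$
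Suppose $a\notin\K$. If $TE\le1$, then $F^a\ge\frac12P(a,N)^2-\frac14>0$. If $TE\ge1$, then $F^a\ge\frac34$.

Each $p_j(z)=p_j/p_2^j$ is an odd element of $\Q[p_2^{\pm1},p_3,\dots]$. Hence $T$, $S_j$ and $E$ are odd, and $F^a$ is even. For a large odd $L$,
$$G^a=p_2^L(p_3-p_2^2)F^a$$
is an odd polynomial whose coefficients are polynomials in $a$. We have $p_3-p_2^2=p_2^3\sum_iz_i(z_i-1)^2$, which is nonnegative and vanishes at $u_n$. This proves (i) and (ii).

For (iii) let $P(a,N)=0$ with $N\ne0$. Let $z$ consist of $N_j$ copies of $j+1$ for each $j$, of $4\sum_jj(j+1)N_j$ copies of $\frac12$, and of $\nu$ copies of $1$. Then $p_1(z)=p_2(z)$, so $z$ arises as above from $x=z/p_1(z)$. At this point $F^a=-\frac14$ and $p_3-p_2^2\ge2p_2^3$. Finally, $p_2(x)\to0$ as $\nu\to\infty$.
\end{proof}

\section{Approximation by logarithms of ribbons}\label{SecRib}

As $n\to\infty$, the point $u_n$ approaches the limit point $p_2=p_3=\dots=0$, known as the Plancherel point. We measure the distance to it by $\sigma=\sqrt{p_2}$. On $\Delta$ we have $0\le p_j\le\sigma^j$ for $j\ge2$, and on $\Delta_n$ we have $p_2\ge1/n$.

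Consider formal series $\phi=\sum_\mu\phi_\mu p_\mu$, where $\mu$ runs over partitions with no part equal to $1$ and $p_\mu$ has degree $|\mu|$. The \emph{order} of $\phi$ is the least degree of a term. The series with $\|\phi\|_\rho:=\sum|\phi_\mu|\rho^{|\mu|}<\infty$ form a Banach algebra on which $\omega$ is an isometry. Evaluation at a point $x\in\Delta$ with $\sigma(x)\le\rho$ is a continuous homomorphism, and
\begin{equation}\label{eqorder}
|\phi(x)|\le\|\phi\|_\rho\,(\sigma/\rho)^M\qquad\text{if $\phi$ has order at least }M.
\end{equation}
Since $p_1=1$, the expansion of $h_k$ in power sums reads
\begin{equation}\label{eqH}
H_k:=k!\,h_k=\sum_\mu k(k-1)\cdots(k-|\mu|+1)\frac{p_\mu}{z_\mu},
\end{equation}
where $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$. Note that $H_0=H_1=1$.

\subsection{Ribbons}
For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ let $r_\alpha$ be the Schur function of the ribbon with these row lengths. With $A_i=\alpha_1+\dots+\alpha_i$, the Jacobi--Trudi identity gives
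\begin{equation}\label{eqJT}
r_\alpha=\det\big(h_{A_j-A_{i-1}}\big)_{i,j=1}^\ell=\sum_\beta(-1)^{\ell-\ell(\beta)}h_\beta ,
\end{equation}
where $\beta$ runs over the compositions obtained from $\alpha$ by merging adjacent parts. Write $\alpha!=\prod\alpha_i!$.

\begin{de}
A composition $\alpha$ is \emph{good} if all its parts are at least $2$ and $\sum_{\beta\ne\alpha}\alpha!/\beta!\le\frac12$. For good $\alpha$ put
$$\psi_\alpha=\log\frac{r_\alpha}{h_\alpha}-\log\frac{\omega r_\alpha}{e_\alpha}.$$
Let $W$ be the space of formal rational linear combinations of the $\psi_\alpha$.
\end{de}

Thus $\psi_\alpha=\log(s_D/s_{D'})$, where $D$ is the disjoint union of the ribbon $\alpha$ and of columns of lengths $\alpha_1,\dots,\alpha_\ell$. Transposing $D$ changes the sign. So every element of $W$ has a positive integer multiple of the form $\log(s_D/s_{D'})$, with $D$ a disjoint union of ribbons.

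An element of $W$ is a function on $\Delta_n$ for all large $n$, and inequalities involving it are understood on these sets. Put $g=\log(1/e_2)$, so that $g\ge\log2$ on $\Delta_n$ for $n\ge2$. Then
\begin{equation}\label{eqlog}
|\psi_\alpha|\le C_\alpha\,g
\end{equation}
with $C_\alpha$ independent of $n$. Indeed, \eqref{eqe} and \eqref{eqJT} give $\frac12\le\omega r_\alpha/e_\alpha\le\frac32$, while $1/\alpha!\le h_\alpha\le1$, and $r_\alpha$ lies between $1$ and a constant times $e_2^{\ell-1}$ by Lemma \ref{LemCol}.

The polynomials $r_\alpha e_\alpha$ and $\omega(r_\alpha e_\alpha)$ have the same positive constant term. So each element of $W$ has an odd expansion with rational coefficients. For small $\rho$ this expansion has finite norm and represents the function wherever $\sigma\le\rho$. We use the same letter for both.

\begin{prop}\label{PropJets}
For every $M$ and every odd $G\in\Q[p_2,p_3,\dots]$ there is $\Phi\in W$ such that $\Phi-G$ has order greater than $M$.
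\end{prop}
\begin{proof}
Let $\J$ be the quotient of $\R[p_2,p_3,\dots]$ by the terms of degree greater than $M$. The expansions are rational, so it suffices to show that the $\psi_\alpha$ span the odd part of $\J$ over $\R$. Let $\LL$ be a linear functional on $\J$ that vanishes on the even part and on all $\psi_\alpha$. Then
\begin{equation}\label{eqkill}
\LL(1)=0,\qquad\LL\big(\log(r_\alpha/h_\alpha)\big)=0\quad\text{for all good }\alpha .
\end{equation}
We show that $\LL=0$.

By \eqref{eqH}, the coordinates of $H_k$ in $\J$ are polynomials in $k$. The same is true of $H_k^{-1}$, because $H_k-1$ is nilpotent. Hence, for fixed $\ell\ge3$,
$$U(\alpha)=\prod_{i=1}^{\ell-1}\frac{H_{\alpha_i+\alpha_{i+1}}}{H_{\alpha_i}H_{\alpha_{i+1}}}\in\J$$
is a polynomial function of $\alpha\in\N^\ell$.

Fix $a\in\Z_{>0}^\ell$, put $\alpha=ta$, and let the integer $t$ tend to infinity. Call a quantity \emph{negligible} if it is $O(\theta^t)$ for some $\theta<1$. For $\beta\ne\alpha$ in \eqref{eqJT} the number $\alpha!/\beta!$ is negligible. So $\alpha$ is good for large $t$, and $r_\alpha=h_\alpha(1+\text{negligible})$. The same holds for the compositions $\alpha^L$, $\alpha^R$, $\alpha^{LR}$ obtained by deleting the first part, the last part, or both.

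Apply the Desnanot--Jacobi identity to the determinant in \eqref{eqJT}. The minor without the first row and last column equals $1$, so
$$\frac{r_\alpha\,r_{\alpha^{LR}}}{r_{\alpha^L}\,r_{\alpha^R}}=1-\e,\qquad\e=\frac{\det\big(h_{A_{j+1}-A_{i-1}}\big)_{i,j=1}^{\ell-1}}{r_{\alpha^L}\,r_{\alpha^R}} .$$
Since $h_\alpha h_{\alpha^{LR}}=h_{\alpha^L}h_{\alpha^R}$, equation \eqref{eqkill} gives $\LL(\log(1-\e))=0$.

In the numerator of $\e$, consider a nonzero term whose permutation has an inversion. Removing the inversion replaces two indices by two indices that lie strictly between them and have the same sum. All indices are proportional to $t$, so by Stirling's formula the old term is a negligible multiple of the new one. The determinant is therefore $\prod_ih_{\alpha_i+\alpha_{i+1}}\cdot(1+\text{negligible})$. Consequently
$$\e=\e_0\big(U(\alpha)+\text{negligible}\big),\qquad\e_0=\prod_{i=1}^{\ell-1}\binom{\alpha_i+\alpha_{i+1}}{\alpha_i}^{-1}.$$
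The number $\e_0$ is itself negligible, so $\log(1-\e)=-\e_0(U(\alpha)+\text{negligible})$. Thus $\LL(U(ta))$ is negligible. It is a polynomial in $t$, so it is zero. As $a$ was arbitrary, the polynomial $\LL(U(\alpha))$ vanishes identically.

Now take $\alpha=(j_1,1,0,j_2,1,0,\dots,j_s,1,0)$. Then $U(\alpha)=\prod_iH_{j_i+1}/H_{j_i}$. By telescoping, every product of the $H_j$ has this form. These products span $\J$, so $\LL=0$.
\end{proof}

\subsection{A barrier}
Proposition \ref{PropJets} gives no control away from the limit point. For this we use
$$B_k=-\psi_{(k,k)}=-\log(1-\e_k)+\log(1-\omega\e_k),\qquad\e_k=\frac{h_{2k}}{h_k^2}.$$
The function $B_k$ is exponentially small in $k$ near the limit point, but only polynomially small away from it.

\begin{lemma}\label{LemBar}
Let $0<\delta<1$ and let $\kappa>1+\delta^{-2}$ be an integer. For all large $k$:
\begin{enumerate}
\item[(i)] $\|B_k\|_{1/(4k)}\le2^{-k}$;
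\item[(ii)] $B_k\ge-2^{-k}$ everywhere;
\item[(iii)] $B_k\ge k^{-\kappa}g-2^{-k}$ wherever $\sigma\ge\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho=1/(4k)$. Since $\sum_{\mu\vdash i}1/z_\mu=1$, equation \eqref{eqH} gives $\|H_j-1\|_\rho\le\sum_{i\ge2}(j\rho)^i\le\frac12$ for $j\le2k$. Hence $\|\e_k\|_\rho\le6\binom{2k}k^{-1}$, and $\|B_k\|_\rho\le24\binom{2k}k^{-1}$ for large $k$. This proves (i).

By \eqref{eqe}, $0\le\omega\e_k\le\binom{2k}k^{-1}$ at every point. So $B_k\ge b-2^{-k}$, where $b=-\log(1-\e_k)\ge\e_k\ge0$. This proves (ii).

Suppose $\sigma\ge\delta$. Then $x_1\ge p_2\ge\delta^2$. From $h_{2k}\ge x_1^kh_k$ and \eqref{eqh} we get
$$b\ge\e_k\ge\tfrac14k^{-1/\delta^2}.$$
Also $r_{(k,k)}\le e_2$ by Lemma \ref{LemCol}, and $h_k\ge\delta^{2k}$. So $b=\log(h_k^2/r_{(k,k)})\ge g-4k\log(1/\delta)$. Together these bounds give
$$g\le\big(1+16k^{1+1/\delta^2}\log(1/\delta)\big)\,b\le k^\kappa b$$
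for large $k$, which proves (iii).
\end{proof}

\subsection{One-sided approximation}

\begin{teo}\label{TeoApprox}
Let $G\in\Q[p_2,p_3,\dots]$ be odd and let $N$ be an odd positive integer. There are $\Phi\in W$ and $n_0$ such that $\Theta=\Phi-G$ has the following properties.
\begin{enumerate}
\item[(i)] $\Theta-p_2^N$ has order greater than $2N$.
\item[(ii)] $\Theta\ge\frac12p_2^N$ on $\Delta_n$ for all $n\ge n_0$.
\item[(iii)] $\Theta\ge\Theta(u_n)$ on $\Delta_n$ for all $n\ge n_0$.
\end{enumerate}
\end{teo}
\begin{proof}
By Proposition \ref{PropJets} there is a finite-dimensional subspace $W_0\subset W$ that truncation maps isomorphically onto the odd rational polynomials of degree at most $2N$. Choose $\Phi_0\in W_0$ such that $\Phi_0-G-p_2^N$ has order greater than $2N$. Choose $\delta<1$ so small that the elements of $W_0$ have finite norm $\|\cdot\|_\delta$ and are represented by their expansions on $\{\sigma\le\delta\}$, and that, by \eqref{eqorder},
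\begin{equation}\label{eqloc}
\Phi_0\ge G+\tfrac34\sigma^{2N}\qquad\text{wherever }\sigma\le\delta .
\end{equation}
Fix $\kappa$ as in Lemma \ref{LemBar}. Below, $C$ denotes constants independent of $k$ and $n$.

Let $R_k\in W_0$ agree with $B_k$ in degrees at most $2N$. By Lemma \ref{LemBar}(i), these coefficients of $B_k$ are at most $(4k)^{2N}2^{-k}$ in absolute value. So, using \eqref{eqlog},
$$\|R_k\|_\delta\le Ck^{2N}2^{-k}\qquad\text{and}\qquad|R_k|\le Ck^{2N}2^{-k}g .$$
Put $E_k=k^{\kappa+1}(B_k-R_k)$ and $\Phi=\Phi_0+E_k$. Then (i) holds. We check (ii) for large $k$ in three regions.

If $\sigma\le1/(4k)$, then \eqref{eqorder} with $\rho=1/(4k)$ gives
$$|E_k|\le Ck^{\kappa+1+2N}2^{-k}(4k\sigma)^{2N}\le\tfrac14\sigma^{2N}.$$
If $1/(4k)\le\sigma\le\delta$, then Lemma \ref{LemBar}(ii) gives
$$E_k\ge-Ck^{\kappa+1+2N}2^{-k}\ge-\tfrac14(4k)^{-2N}\ge-\tfrac14\sigma^{2N}.$$
In both cases (ii) follows from \eqref{eqloc}. If $\sigma\ge\delta$, then Lemma \ref{LemBar}(iii) gives $E_k\ge\frac k2g$. On the other hand $\Phi_0-G-p_2^N\ge-Cg$, by \eqref{eqlog} and because polynomials are bounded on $\Delta$. This proves (ii). From now on $k$ is fixed.

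For (iii), let $x\in\Delta_n$ and $v=p_2(x)-\frac1n=\sum_i(x_i-\frac1n)^2$. Both $x_i$ and $\frac1n$ are at most $\sigma=\sigma(x)$. Expanding $x_i^j$ to second order around $\frac1n$ and summing over $i$ gives
$$0\le p_j(x)-p_j(u_n)\le\tbinom j2\sigma^{j-2}v,\qquad\text{hence}\qquad0\le p_\mu(x)-p_\mu(u_n)\le|\mu|^2\sigma^{|\mu|-2}v .$$
The series $\phi=\Theta-p_2^N$ has order at least $2N+1$ and finite norm for some $\rho$. So $|\phi(x)-\phi(u_n)|\le C'\sigma^{2N-1}v$ whenever $\sigma\le\rho/2$, with $C'$ independent of $x$ and $n$. Since $p_2(x)^N-p_2(u_n)^N\ge\sigma^{2N-2}v$, there is $\rho'>0$ such that $\Theta(x)\ge\Theta(u_n)$ whenever $\sigma\le\rho'$. If $\sigma\ge\rho'$, then $\Theta(x)\ge\frac12\rho'^{\,2N}$ by (ii). This exceeds $\Theta(u_n)$ for large $n$, because $\Theta(u_n)\to0$. Enlarging $n_0$ proves (iii).
\end{proof}

\section{Products of Schur polynomials}\label{SecProd}

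For ordinary Schur polynomials we expand around a different point, which has finitely many distinct nonzero coordinates. The inequality to be encoded is placed in the remaining, small, coordinates.

Fix $d\ge1$ and $m=2d+2$. Let $y\in\Delta_m$ be proportional to $(1,\frac12,\frac13,\frac15,\dots)$, the denominators after the first being the first $m-1$ primes. Let $V$ be the rational span of the functions $\log(s_\lambda/s_\lambda(y))$, where $\lambda$ has at most $m$ parts. These are defined on $\Delta_n$ for $n>m$, and all estimates below are uniform in $n$. For such a point $x$ write
$$t_i=x_i-y_i\quad(i\le m),\qquad w=(x_{m+1},x_{m+2},\dots),\qquad q_j=p_j(w),\qquad\tau=\max(|t_1|,\dots,|t_m|,q_1).$$
We give $t_i$ degree $1$ and $q_j$ degree $j$. A monomial of degree $k$ then has absolute value at most $\tau^k$. Every symmetric function is a polynomial in the $t_i$ and $q_j$. In particular
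\begin{equation}\label{eqpi}
\pi_j:=p_j(x)-p_j(y)=\sum_{i\le m}\big((y_i+t_i)^j-y_i^j\big)+q_j\qquad(1\le j\le m),
\end{equation}
and $\pi_1=0$. Put $\pi=(\pi_2,\dots,\pi_m)$. The matrix $(jy_i^{j-1})$ is invertible, so $|t_i|=O(|\pi|+q_1)$ for small $\tau$. Hence
\begin{equation}\label{eqtau}
\tau^m=O(|\pi|^2+q_1^m).
\end{equation}

\begin{lemma}\label{LemPsi}
There is a nonnegative $\Psi\in V$ such that:
\begin{enumerate}
\item[(i)] $|\pi|^2+q_1^m=O(\Psi)$ for small $\tau$;
\item[(ii)] $\Psi=O(q_1^m)$ for small $\tau$ on the set $\pi=0$;
\item[(iii)] for every $\delta>0$, the infimum of $\Psi$ on $\{\tau\ge\delta\}$ is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. The numbers $f^\lambda s_\lambda(x)$, for $\lambda\vdash m$, form a probability vector, since their sum is $p_1^m$. Consider the relative entropy
$$\Psi_1=\sum_{\lambda\vdash m}f^\lambda s_\lambda(y)\log\frac{s_\lambda(y)}{s_\lambda(x)}\in V .$$
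It vanishes where $\pi=0$. Each $p_jp_1^{m-j}$ is a linear combination of these $s_\lambda$, so Pinsker's inequality gives $\Psi_1\ge c|\pi|^2$ for some $c>0$.

Write $[k,j]$ for the Schur function of the rectangle with $j$ rows of length $k$. The Desnanot--Jacobi identity, applied to the Jacobi--Trudi matrix of $[m,m+1]$, gives Kirillov's identity
$$[m,m]^2=[m-1,m]\,[m+1,m]+[m,m-1]\,[m,m+1].$$
Put
$$\Psi_2=\log\frac{[m,m]^2}{[m-1,m]\,[m+1,m]}=\log(1+\e).$$
Since $\e(y)=0$, we have $\Psi_2\in V$. By Lemma \ref{LemCol}, $\e$ lies between two positive constant multiples of $(e_{m-1}e_{m+1}/e_m^2)^m$. Moreover $x_1\cdots x_m\,q_1\le e_{m+1}\le q_1$. So for small $\tau$ the function $\Psi_2$ lies between two positive constant multiples of $q_1^m$. Hence $\Psi=\Psi_1+\Psi_2$ is nonnegative and satisfies (i) and (ii).

For (iii), suppose that $\Psi\to0$ along a sequence. Then $\pi\to0$, so $e_{m-1}$ and $e_m$ have positive limits, and therefore $e_{m+1}\to0$. A sample from $x$ avoids any $m$ given values with probability at least $q_1$, so $(m+1)!\,e_{m+1}\ge q_1^m$. Thus $q_1\to0$. The first $m$ power sums of $(x_1,\dots,x_m)$ now tend to those of $y$, and hence $\tau\to0$.
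\end{proof}

Let $\J$ be the quotient of $\Q[t_1,\dots,t_m,q_1,q_2,\dots]$ by the relation $\pi_1=0$ and by all terms of degree at least $m$. This is a finite-dimensional local algebra. Let $\mathfrak m$ be its maximal ideal. Taylor expansion at $t=q=0$ maps the rational span $V_0\subset V$ of the functions $\log(h_k/h_k(y))$ to $\mathfrak m$.

\begin{lemma}\label{LemAlg}
There is a subalgebra $\mathcal A\subset\J$ that maps onto $\J/(\pi)$ and such that $\mathcal A\cap\mathfrak m$ lies in the image of $V_0$.
\end{lemma}
\begin{proof}
In $\J$ we have $h_j(w)=0$ for $j\ge m$. So the generating function
$$\sum_kh_kz^k=\frac{\sum_{j<m}h_j(w)z^j}{\prod_{i\le m}(1-x_iz)}$$
is a proper rational function of $z$. The elements $x_i$ and $x_i-x_j$, for $i\neq j$, are units. Partial fractions give $h_k=\sum_ic_ix_i^k$, where the $c_i\in\J$ are units and $c_1$ has positive constant term. For $2\le i\le m$ put $b_i=c_i/c_1$ and $\theta_i=x_i/x_1$. The constant terms $\bar\theta_i$ of the $\theta_i$ are reciprocals of distinct primes.

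Let $\LL$ be a real linear functional on $\J\otimes\R$ that vanishes on $1$ and on the image of $V_0$. For large $k$,
$$0=\LL(\log h_k)=\LL(\log c_1)+k\,\LL(\log x_1)+\sum_{0\ne\gamma\in\N^{m-1}}\frac{(-1)^{|\gamma|-1}(|\gamma|-1)!}{\gamma!}\,\LL\big(b^\gamma\theta^{k\gamma}\big).$$
Each $\LL(b^\gamma\theta^{k\gamma})$ equals $P_\gamma(k)(\bar\theta^\gamma)^k$ for a polynomial $P_\gamma$, and the numbers $\bar\theta^\gamma\in(0,1)$ are distinct. Since $\sum_ib_i\theta_i^k=O(k^m2^{-k})$, the terms with $|\gamma|\ge s$ contribute $O((k^m2^{-k})^s)$, for every fixed $s$. Comparing rates of decay as $k\to\infty$ shows that every $P_\gamma$ is zero. Thus, for each $k$, the functional $\LL$ vanishes on the subalgebra $\mathcal A_k$ generated by the elements $b_i\theta_i^k$. By linear duality, $\mathcal A_k\cap\mathfrak m$ lies in the real span of the image of $V_0$. Both spaces are rational, so it lies in the image of $V_0$.

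It remains to find $k$ such that $\mathcal A_k$ maps onto $\J/(\pi)$. By \eqref{eqpi}, a tangent vector $(\dot t,\dot q)$ of $\J/(\pi)$ satisfies
$$\sum_ijy_i^{j-1}\dot t_i+\dot q_j=0\quad(1\le j\le m),\qquad\dot q_j=0\quad(j\ge m).$$
If it annihilates every $\theta_i$, then $\dot t$ is a multiple of $y$. The equation for $j=m$ then forces $\dot t=0$, and so $\dot q=0$. Hence the differentials $d\theta_i/\theta_i$ span the cotangent space. For large $k$ the same holds for $db_i/b_i+k\,d\theta_i/\theta_i$. Elements whose differentials span the cotangent space of a finite-dimensional local algebra generate it.
\end{proof}

\begin{prop}\label{PropProd}
Let $f$ be a homogeneous symmetric function of degree $d$ with rational coefficients, and let $F=p_1^{d+1}f$. There are $\Phi\in V_0$ and a constant $K$ such that
$$|\Phi(x)-F(w)|\le K\,\Psi(x)\qquad\text{for all }x\in\Delta_n,\ n>m .$$
\end{prop}
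\begin{proof}
Regard $F$ as a polynomial in $p_1,\dots,p_d$, so that $F(w)=F(q)$. By Lemma \ref{LemAlg} there are $Q_j\in\mathcal A\cap\mathfrak m$ with $Q_j\equiv q_j$ modulo $(\pi)$, and there is $\Phi\in V_0$ with image $F(Q)$. In $\J$ we have
$$F(Q)-F(q)\in\sum_{j\le d}\partial_jF(q)\cdot(\pi)+(\pi)^2 .$$
The polynomial $\partial_jF$ is homogeneous of degree $2d+1-j\ge d+1=m/2$. The function $\Phi$ is analytic in finitely many of the $t_i$ and $q_j$ near the origin. So for small $\tau$, by \eqref{eqtau} and Lemma \ref{LemPsi}(i),
$$\Phi-F(w)=O\big(q_1^{m/2}|\pi|+|\pi|^2+\tau^m\big)=O\big(|\pi|^2+q_1^m\big)=O(\Psi).$$
Both $\Phi$ and $F(w)$ are bounded, because $1/k!\le h_k\le1$. So Lemma \ref{LemPsi}(iii) covers the remaining points.
\end{proof}

\section{Connected shapes}\label{SecConn}

For a skew shape $E$ let $E^-$ be obtained by deleting the top cell of every column. In this section we evaluate at $x=(1,w)$ and write $q=p_1(w)$.

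\begin{lemma}\label{LemTop}
Let $K(E)$ be $R(E^-)$ times the number of columns of $E$. For all $w\ge0$,
$$s_{E^-}(w)\le s_E(1,w)\le(1+q)^{K(E)}s_{E^-}(w).$$
\end{lemma}
\begin{proof}
The smallest entry, which has weight $1$, can occur only in top cells. The tableaux in which it fills all top cells contribute exactly $s_{E^-}(w)$. If $E$ has $k$ columns, the other tableaux contribute at most $((1+q)^k-1)\,e_{c(E^-)}(w)$. Now use Lemma \ref{LemCol} and Bernoulli's inequality.
\end{proof}

\begin{prop}\label{PropConn}
From nonempty skew shapes $A,B$ of the same size one can compute connected skew shapes $A^*,B^*$ of the same size such that $s_A\le s_B$ if and only if $s_{A^*}\le s_{B^*}$.
\end{prop}
\begin{proof}
Delete empty rows and columns from $A$, and put a new cell on top of each column. Adjacent columns now share a row, so the result is connected. Do the same to $B$. Then extend the top row of one of the two shapes to the right until both have the same number of columns. Call the results $A^+$ and $B^+$. They have the same size, and deleting their top cells gives back $A$ and $B$.

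Read a ribbon from its lower left end, writing $\le$ for a step to the right and $>$ for a step up. For an even integer $k$, to be chosen below, let $U$ and $V$ be the ribbons with words $(\le,>)^k(\le)^k$ and $(\le,\le,>)^k$. Each has $3k+1$ cells, with $k$ columns of length two and all other columns of length one. Form $A^*$ by placing the first cell of $U$ immediately to the right of the top row of $A^+$. Form $B^*$ from $B^+$ and $V$ in the same way.

Deleting the top cells of $A^*$ leaves the disjoint union of $A$ and $k$ isolated cells, and similarly for $B^*$. So if $s_A(z)>s_B(z)$ for some $z\ge0$, then Lemma \ref{LemTop} gives $s_{A^*}(1,\e z)>s_{B^*}(1,\e z)$ for small $\e>0$. This holds for every $k$.

Now suppose that $s_A\le s_B$. Dropping the conditions between consecutive blocks of cells gives
\begin{equation}\label{eqU}
s_{A^*}\le s_{A^+}s_U,\qquad s_U\le h_1\,Z^{k/2}\,h_k,\qquad Z=e_2^2-e_4,
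\end{equation}
where $Z$ is the Schur function of the ribbon with word $(>,\le,>)$. Let $x\in\Delta$. We distinguish two cases.

\emph{Case $x_1\le\frac1{14}$.} By Proposition \ref{PropTrop}, $c(A)$ dominates $c(B)$. Hence $c(A^+)$ dominates $c(B^+)$, and $e_{c(A^+)}\le e_{c(B^+)}$. Taking $t=7$ in \eqref{eqh} gives $h_k\le\exp(14)\,7^{-k}$. The rows of $V$ have length at most three, so $R(B^*)\le R_0\,6^k$ for a computable $R_0$ that depends only on $B^+$. By Lemma \ref{LemCol} and \eqref{eqU},
$$s_{A^*}\le\exp(14)\,7^{-k}\,e_{c(B^+)}e_2^k\le\exp(14)\,R_0\,(6/7)^k\,s_{B^*} .$$

\emph{Case $x_1\ge\frac1{14}$.} Rescale $x$ to the form $(1,w)$, so that $q\le13$. Put the smallest entry in all top cells of $B^+$ and in the first cell of each row of $V$. Counting such tableaux gives
$$s_{B^*}\ge s_B(w)\,\big(q+h_2(w)\big)^k .$$
We have $Z(1,w)=(q+e_2(w))^2-e_3(w)-e_4(w)$. Therefore
$$\big(q+h_2(w)\big)^2-Z(1,w)\ge2q\,p_2(w)+e_3(w)\ge q^3/6,\qquad Z(1,w)\le q^2(1+q/2)^2 .$$
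For $q\le13$ it follows that $(q+h_2(w))^2\ge(1+q/400)\,Z\ge(1+q)^{1/400}Z$. Put $K=K(A^+)$. By Lemma \ref{LemTop}, \eqref{eqU} and $s_A(w)\le s_B(w)$,
$$s_{A^*}\le(1+q)^{K+1-k/800}\,h_k(1,w)\,s_{B^*} .$$
If $q\le\frac12$, then $h_k(1,w)\le1/(1-q)\le(1+q)^2$. If $\frac12\le q\le13$, then $h_k(1,w)\le4k^{14}$ by \eqref{eqh}.

So $s_{A^*}\le s_{B^*}$ in both cases, provided that
$$(7/6)^k\ge\exp(14)\,R_0,\qquad k/800\ge K+3,\qquad(3/2)^{k/800-K-1}\ge4k^{14}.$$
An even $k$ satisfying these conditions can be computed from $A$ and $B$.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{ThmSkew}]
Take $L$ and $G_0,\dots,G_e$ from Lemma \ref{LemDio}, and fix an odd $N>L+3$. Apply Theorem \ref{TeoApprox} to each $G_j$ to obtain $\Phi_j\in W$, with a common $n_0$. There are a positive integer $s$ and disjoint unions of ribbons $D_j$ with $s\Phi_j=\log(s_{D_j}/s_{D_j'})$. Enlarge $n_0$ so that it exceeds all their row and column lengths. Then add to $D_0$ a disjoint row and a disjoint column, both of length $n_0$. This does not change $s_{D_0}/s_{D_0'}$, and the means of $s_D$ and $s_{D'}$ are now defined exactly for $n\ge n_0$.

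Fix $a\in\N$ and put $\Phi=\sum_ja^j\Phi_j$, so that $s\Phi=\log(s_D/s_{D'})$. Then $s_{D'}\le s_D$ means that $\Phi\ge0$ on $\Delta_n$ for all $n\ge n_0$. Likewise $\tilde s_{D'}\le\tilde s_D$ means that $\Phi\ge\Phi(u_n)$ on $\Delta_n$ for all $n\ge n_0$. The coefficients $a^j$ are nonnegative, so $\Theta=\Phi-G^a$ satisfies
$$\Theta\ge\Theta(u_n)\ge0\quad\text{on }\Delta_n\ (n\ge n_0),\qquad\Theta=O(p_2^N)\quad\text{as }p_2\to0 .$$
By Lemma \ref{LemDio}(i), $\Phi(u_n)=\Theta(u_n)$.

If $a\notin\K$, then $\Phi\ge\Theta\ge\Phi(u_n)\ge0$, and both inequalities hold. If $a\in\K$, then $\Phi\le-\frac12p_2^{L+3}+O(p_2^N)$ along the sequence in Lemma \ref{LemDio}(iii). A late enough term $x$ of this sequence lies in some $\Delta_n$ with $n\ge n_0$, and $\Phi(x)<0\le\Phi(u_n)$. So both inequalities fail.

The shapes $D_j$ do not depend on $a$, so $D$ is computable from $a$. A decision procedure for either problem would therefore decide $\K$.
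\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConn}]
Combine Theorem \ref{ThmSkew} with Proposition \ref{PropConn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmProd}]
Apply Proposition \ref{PropProd} to each $p_\mu$ with $\mu\vdash d$, obtaining $\Phi_\mu\in V_0$ and a common integer constant $K$. For $f=\sum f_\mu p_\mu$ put $K_f=K\sum|f_\mu|$ and
$$\Phi=\sum_\mu f_\mu\Phi_\mu+K_f\Psi\in V,\qquad\text{so that}\qquad F(w)\le\Phi(x)\le F(w)+2K_f\Psi(x),$$
where $F=p_1^{d+1}f$. If $f\ge0$ on $\R^n_{\ge0}$, then $\Phi\ge0$ on $\Delta_{n+m}$.

Otherwise $f(z)<0$ for some $z\in\R^n_{>0}$. Let $w=\e z$ for small $\e>0$. By the implicit function theorem applied to \eqref{eqpi}, there are $t_i=O(\e)$ with $\pi_1=\dots=\pi_m=0$. This gives a point $x\in\Delta_{n+m}$ at which, by Lemma \ref{LemPsi}(ii),
$$\Phi(x)\le\e^{m-1}F(z)+O(\e^m)<0 .$$

A positive integer multiple of $\Phi$ equals $\sum_{\lambda\in\mathcal S}c_\lambda\log(s_\lambda/s_\lambda(y))$, with integers $c_\lambda$ and a finite set $\mathcal S$ that depends only on $d$. Include the partition $(1)$ in $\mathcal S$. Since $s_{(1)}=1$ on $\Delta$, we can adjust $c_{(1)}$ so that $\sum c_\lambda|\lambda|=0$. Then $\Phi\ge0$ on $\Delta_{n+m}$ is the required inequality, with $C=\prod s_\lambda(y)^{c_\lambda}$. For fixed $d$ the $\Phi_\mu$, $\Psi$ and $K$ are finitely many fixed data, so $c_\lambda$ and $C$ are computable from $f$.

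For the last claim, use $p_1$ to homogenize the polynomials $G^a$ of Lemma \ref{LemDio} to a degree $d$ independent of $a$. The resulting form is nonnegative on all nonnegative orthants exactly when $a\notin\K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorWords}]
Read each ribbon of $D$ as in Section \ref{SecConn}, and separate the resulting words by $*$. This gives a word $w$ with $\Pr[w]=s_D(x)$, where $x$ lists the probabilities of the atoms (compare \cite{Sta}). On a ribbon Schur function, $\omega$ complements the descent set, so $\Pr[\bar w]=s_{D'}(x)$. Now apply Theorem \ref{ThmSkew}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorCert}]
The invalid inequalities can be enumerated by searching for rational counterexamples. If the valid ones could also be enumerated, the problem would be decidable. A multiplier $g$ as in the statement proves validity, and such multipliers can be searched for. A computable bound on the number of variables would reduce the problem to real quantifier elimination.
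\end{proof}

\subsection{Remaining questions}
The constant $C$ in Theorem \ref{ThmProd} is used in our proof, and we do not know whether the problem for products of ordinary Schur polynomials stays undecidable with $C=1$, or for their means. Theorem \ref{ThmConn} does not cover means of connected shapes, nor the comparison of two single ribbons. Our methods also do not decide the status of the inequalities $\tilde h_\lambda\le\tilde h_\mu$ considered in \cite{CGS}.

\end{document}
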